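\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\1}{\mathbf{1}}
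\newcommand{\eps}{\varepsilon}

\title{Wiener-Hopf Factorization for Time-Inhomogeneous L\'evy Processes with Jumps and Rough Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{tabular}{l@{} p{350pt}}
\hline \\[-.2em]
\textsc{Abstract}: \ & Bielecki, Cheng and Gong proved a Wiener-Hopf type factorization for Brownian motion with time-dependent drift and volatility, under a range condition which they verified for piecewise constant coefficients. We show that the range condition always holds, and we prove their conjecture on the law of the local time. We extend their theorem to measurable coefficients, to H\"older drift functions of any exponent above $1/2$, and to processes with jumps. We then find the exact scope of the factorization when the sum of the two passage generators is understood as a Trotter product. For an arbitrary additive process, it holds if and only if the $\eps$-truncated variation of the drift function is $o(1/\eps)$. In particular, it can fail at the H\"older exponent $1/2$. \\[0.5em]
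\textsc{Keywords:} \ & Wiener-Hopf factorization, additive process, local time, Trotter product formula, truncated variation \\[0.5em]
\textsc{MSC2020:} \ & 60G51, 60J55, 60J65, 47D07 \\[1em]
\hline
\end{tabular}
}

\section{Introduction}

This paper determines how far the Wiener-Hopf type factorization of Bielecki, Cheng and Gong \cite{BCG} extends among real-valued time-inhomogeneous L\'evy processes, also called additive processes. We remove the range condition from their main theorem, we allow jumps and rough drifts, and we give a necessary and sufficient condition for the factorization in its Trotter product form.

We begin with the classical case. Let $X$ be a L\'evy process with running supremum $\overline X$ and running infimum $\underline X$, and let $\mathbf e_c$ be an independent exponential time of rate $c$. Denote by $\cH_c$, $\cH_c^+$ and $\cH_c^-$ the operators $u\mapsto\bE\,u(\cdot+\xi)$ with $\xi=X_{\mathbf e_c}$, $\overline X_{\mathbf e_c}$ and $\underline X_{\mathbf e_c}$, respectively. The Wiener-Hopf factorization (WHf) is the identity (cf. \cite[Section 45]{Sato})
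\begin{equation}\label{eq:classical}
\cH_c=\cH_c^+\cH_c^-.
\end{equation}
It recovers the occupation measure of $X$ from the upward and downward passage times, and its proofs use the stationarity of the increments.

In \cite{BCG} a substitute is found for the process
\begin{equation}\label{eq:ABM}
X_t=\int_0^tv(r)\,dr+\int_0^t\sigma(r)\,dW_r.
\end{equation}
Put $\varphi_t(s,a):=a+X_t-X_s$ and $A(t):=\int_0^t\sigma^2(r)\,dr$. Let $(\cP^\pm_\ell)_{\ell\ge0}$ be the semigroups of the upward and downward passage times, with generators $\Gamma^\pm$. Then \cite[Theorem 2.9]{BCG} asserts that
\begin{equation}\label{eq:WH}
\begin{split}
\bE\int_s^\infty u\big(\varphi_t(s,a)\big)h(t)\,dA(t)
&=2\int_0^\infty u(a+\ell)\Big(\cP^+_\ell\int_0^\infty\cP_yh\,dy\Big)(s)\,d\ell\\
&\quad+2\int_0^\infty u(a-\ell)\Big(\cP^-_\ell\int_0^\infty\cP_yh\,dy\Big)(s)\,d\ell,
\end{split}
\end{equation}
together with a version for stopping times, where $(\cP_y)_{y\ge0}$ is generated by the closure of $\Gamma^++\Gamma^-$. There are two hypotheses. First, $v$ and $\sigma$ are bounded and c\`adl\`ag, and $\sigma$ is bounded away from zero \cite[Assumption 2.2]{BCG}. Second, for some $q>0$, the operator $q-\Gamma^+-\Gamma^-$ maps a specified class of functions onto a dense subspace of $C_0(\bR_+)$ \cite[Assumption 2.5]{BCG}. The second hypothesis is checked there only for piecewise constant coefficients. It is also conjectured in \cite[Remark 2.11]{BCG} that $\cP_y$ is a limit of alternating products of $\cP^+$ and $\cP^-$, and hence describes the local time at zero.

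Our first main result, Theorem \ref{thm:main}, starts from the local time. If $\cP_y$ is defined by the inverse local time, and $\cP^\pm_\ell$ by hitting times of points, then \eqref{eq:WH} holds for every additive process, with $A$ the variance of its Gaussian part. This step is of a classical nature. The substance of the factorization is that $\cP_y$ is determined by $\cP^\pm_\ell$, and we prove that its generator is the closure of $\Gamma^++\Gamma^-$ under a mild condition. The condition allows H\"older drift functions of exponent above $1/2$ and jumps of any activity index below $2$. It follows that the second hypothesis of \cite{BCG} is a consequence of the first, and that the conjecture is true (Corollary \ref{cor:BCG}). For continuous processes we also turn the sum in \eqref{eq:WH} into a product of an ascending and a descending factor, as in \eqref{eq:classical} (Corollary \ref{cor:product}).

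Our second main result, Theorem \ref{thm:iff}, makes no assumption on the additive process. The sum of generators is replaced by alternating products of passage operators. We show that the factorization holds in this form if and only if the drift function $b$ satisfies
\[
\lim_{\eps\to0+}\eps V_\eps(b;[0,T])=0\quad\text{for all }T>0,
\]
where $V_\eps$ denotes the truncated variation. The criterion involves neither the Gaussian part nor the jumps. For continuous processes it is also necessary for the generator form of the theorem, and so the exponent $1/2$ above is sharp. The main new tool is an inequality which bounds $V_\eps(b)$ by the increase that $b$ causes in the mean truncated variation of Brownian motion (Proposition \ref{prop:rigid}).

Several ingredients come from earlier work. The route through local times is proposed heuristically in \cite[Remarks 2.11 \& 2.12]{BCG}. The decomposition of a density at a hitting time goes back to Fortet \cite{Fortet}, and the Fourier approach to local times to Berman \cite{Berman}; for local times on rough curves see \cite{BB}. We use the classical jump relation for heat potentials (cf. \cite[Chapter 5]{Friedman}, and \cite{Lee} for passage through H\"older curves). For \emph{semimartingales} it is known that normalized crossing numbers converge to the local time (cf. \cite[Chapter VI]{RY} and \cite{LOPS}) and that $\eps V_\eps$ converges to the continuous part of the quadratic variation \cite{LM,L2}. The sufficiency part of Theorem \ref{thm:iff} adapts the usual proof by Tanaka's formula to drifts of infinite variation. The links between crossings, truncated variation and two-sided reflection are taken from \cite{L1,LG}.

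A different identity of Wiener-Hopf type is obtained by splitting the path at its supremum. It is given in \cite[Section 2.2]{KRSY} for Markov additive processes with a general modulator, a setting which includes sufficiently regular additive processes. Its second factor is an excursion measure, whereas the factors considered here are built from passage operators. For time-inhomogeneous Markov chains we refer to \cite{BCGH,BCCG}.

Section \ref{sec:setup} contains the setup, the main results and their relation to \eqref{eq:classical}. Section \ref{sec:aux} collects facts on local times and truncated variation, and Section \ref{sec:rigid} proves the inequality mentioned above. The main results are proved in Section \ref{sec:proofs} and illustrated in Section \ref{sec:examples}. One technical lemma is left to the appendix.

\section{Setup and the Main Results}\label{sec:setup}

\subsection{Basic Setup}

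Let $(\Omega,\sF,(\sF_t),\bP)$ satisfy the usual conditions, and let $X$ be a real-valued additive process on it. Thus $X$ is adapted, c\`adl\`ag and continuous in probability, $X_0=0$, and $X_t-X_s$ is independent of $\sF_s$ for $s\le t$. By the L\'evy-It\^o decomposition (cf. \cite[Theorems 9.8 \& 19.2]{Sato}),
\[
X_t=b(t)+N_t+J_t,\qquad J=J'+J''.
\]
Here $b$ is a continuous deterministic function, which we call the \emph{drift function}. The process $N$ is a continuous centered Gaussian additive process, with continuous nondecreasing variance $A(t)$. The process $J$ is independent of $N$; its part $J'$ is the compensated sum of the jumps of absolute size at most $1$, and $J''$ is the sum of the other jumps. We denote by $\nu_t$ the L\'evy measure of $X_t$. Every continuous $b$ with $b(0)=0$ can occur, so $X$ need not be a semimartingale. The space-time process $(t,X_t)$ is Feller, and hence strong Markov and quasi-left-continuous.

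For $t\ge s$ we put $\varphi_t(s,a):=a+X_t-X_s$ and $\varphi_t(s):=\varphi_t(s,0)$. The passage times and hitting times are
\begin{gather*}
\tau^+_\ell(s,a):=\inf\{t\ge s:\varphi_t(s,a)\ge\ell\},\qquad
\tau^-_\ell(s,a):=\inf\{t\ge s:\varphi_t(s,a)\le\ell\},\\
\eta_\ell(s):=\inf\{t\ge s:\varphi_t(s)=\ell\}.
\end{gather*}
We use the following notation.
\begin{itemize}
\item $B_b$, $C_0$, $C_c$ and $C_c^1$ are the usual spaces of functions on $\bR_+=[0,\infty)$. Functions of time are extended by $f(\infty):=0$.
\item $C_T$ is the space of continuous functions on $\bR_+$ that vanish on $[T,\infty)$.
\item $p_r$ is the density of $N(0,r)$, and $\rho_{s,t}$ is the continuous density of $X_t-X_s$, when it exists. If $r=A(t)-A(s)>0$, then $\rho_{s,t}$ is the convolution of $p_r$ with a probability measure.
\end{itemize}

For $f\in B_b$ we define
\[
(\cT_\ell f)(s):=\bE f\big(\eta_\ell(s)\big),\quad\ell\in\bR,\qquad\quad\cP^\pm_\ell:=\cT_{\pm\ell},\quad\ell\ge0.
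\]
Let $\sD(\Gamma^\pm)$ consist of those $f\in C_0$ for which $\ell^{-1}(\cP^\pm_\ell f-f)$ converges uniformly, as $\ell\to0+$, to a function $\Gamma^\pm f\in C_0$. The sum $\Gamma^++\Gamma^-$ has domain $\sD(\Gamma^+)\cap\sD(\Gamma^-)$. If $X$ is continuous, then $(\cP^\pm_\ell)$ are semigroups, and for \eqref{eq:ABM} these are the objects studied in \cite{BCG}.

We also need passage operators that record the overshoot. For bounded Borel $f$ on $\bR_+\times\bR$, let
\[
(\cQ^\pm_\ell f)(s,a):=\bE\Big(\1_{\{\tau<\infty\}}f\big(\tau,\varphi_\tau(s,a)\big)\Big),\qquad\tau=\tau^\pm_\ell(s,a).
\]
Regarding $h\in B_b$ as a function of the first variable, we define the alternating products\footnote{By quasi-left-continuity, the entrance time of a closed set is a.s. the limit of the entrance times of its open neighborhoods. So all the functions defined here are Borel in their arguments.}
\begin{equation}\label{eq:alt}
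(\cP^\eps_{\ell,y}h)(s):=\Big(\big(\cQ^+_{\ell+\eps}\cQ^-_\ell\big)^{\lceil y/\eps\rceil}h\Big)(s,0),\qquad\ell\in\bR,\quad y,\eps>0.
\end{equation}
If $X$ is continuous, these are Trotter products. Indeed, with $n=\lceil y/\eps\rceil$,
\begin{equation}\label{eq:altcont}
\cP^\eps_{\ell,y}=\cP^+_\ell(\cP^+_\eps\cP^-_\eps)^n\quad\text{for }\ell\ge0,\qquad
\cP^\eps_{\ell,y}=\cP^-_{-\ell}(\cP^+_\eps\cP^-_\eps)^{n-1}\quad\text{for }\ell\le-\eps.
\end{equation}
Finally, the \emph{truncated variation} of a function $x$ at level $\eps\ge0$ is
\[
V_\eps(x;[s,t]):=\sup_{s\le t_0<\dots<t_n\le t}\ \sum_{i=1}^n\big(|x(t_i)-x(t_{i-1})|-\eps\big)^+.
\]
We omit the interval when it is clear. Note that $V_0$ is the total variation.

\subsection{Assumptions and Preliminaries}

The first proposition introduces the semigroup $(\cP_y)$. It holds for every additive process and is proved in Section \ref{subsec:LT}.

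\begin{proposition}\label{prop:LT}
For every $(s,\ell)\in\bR_+\times\bR$ there is a continuous nondecreasing process $L^{s,\ell}$ such that
\[
L^{s,\ell}_t=\lim_{\theta\to0+}\int_s^tp_\theta\big(\varphi_r(s)-\ell\big)\,dA(r)\quad\text{in }L^2,\qquad t\ge s.
\]
Put $\lambda^{s,\ell}_y:=\inf\{t\ge s:L^{s,\ell}_t\ge2y\}$ and $(\cP_yf)(s):=\bE f(\lambda^{s,0}_y)$. Then $(\cP_y)_{y\ge0}$ is a semigroup of positive contractions on $B_b$. Moreover, for all $(s,\ell)$, all $y>0$ and all Borel $h\ge0$,
\begin{align}
(\cT_\ell\cP_yh)(s)&=\bE h\big(\lambda^{s,\ell}_y\big),\label{eq:TP}\\
2\Big(\cT_\ell\int_0^\infty\cP_yh\,dy\Big)(s)&=\int_s^\infty\rho_{s,t}(\ell)h(t)\,dA(t).\label{eq:dens}
\end{align}
\end{proposition}

The following assumption is used only for statements in the supremum norm. It says that the Gaussian part dominates over short time intervals.

\begin{assumption}\label{ass}
The function $A$ is strictly increasing, and for each $T>0$ there is an integrable function $\omega$ on $(0,A(T)]$ such that
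\[
\|\rho'_{s,t}-p_r'\|_\infty\le\omega(r),\qquad r=A(t)-A(s),\quad0\le s<t\le T.
\]
\end{assumption}

We show in Section \ref{subsec:exjump} that Assumption \ref{ass} holds if $A$ is strictly increasing and, for each $T$, there are $C<\infty$, $\alpha>1/2$ and $\beta\in[1,2)$ such that
\begin{equation}\label{eq:suff}
|b(t)-b(s)|\le Cr^\alpha,\qquad\int_\bR\big(1\wedge|x|^\beta\big)(\nu_t-\nu_s)(dx)\le Cr,
\end{equation}
for $r,s,t$ as above. This covers \eqref{eq:ABM} whenever $v$, $\sigma$ and $1/\sigma$ are Borel and locally bounded. Under Assumption \ref{ass} we define, for $h\in C_c$,
\[
(\cU h)(s):=\int_s^\infty\rho_{s,t}(0)h(t)\,dA(t),\qquad(\cK h)(s):=\int_s^\infty\rho'_{s,t}(0)h(t)\,dA(t).
\]

\subsection{Main Results}

The results of this section are proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:main}
Let $X$ be an additive process.
\begin{itemize}
\item[(i)] Let $u,h$ be Borel functions with $\bE\int_s^\infty|u(\varphi_t(s,a))h(t)|\,dA(t)<\infty$. Then \eqref{eq:WH} holds. If $F(s,a)$ denotes its right-hand side, then for every stopping time $\tau\ge s$,
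\begin{equation}\label{eq:stop}
\bE\int_s^\tau u\big(\varphi_t(s,a)\big)h(t)\,dA(t)=F(s,a)-\bE\Big(\1_{\{\tau<\infty\}}F\big(\tau,\varphi_\tau(s,a)\big)\Big).
\end{equation}
\item[(ii)] Under Assumption \ref{ass}, $(\cP_y)$ is a Feller semigroup, and its generator $\Gamma$ is the closure of $\Gamma^++\Gamma^-$. The space $\cU(C_c)$ is a core, it lies in $\sD(\Gamma^+)\cap\sD(\Gamma^-)$, and
\begin{equation}\label{eq:jump}
\Gamma^\pm\cU h=-h\pm\cK h,\qquad h\in C_c.
\end{equation}
Furthermore, for all $f\in C_0$ and $y\ge0$,
\begin{equation}\label{eq:trotter}
\lim_{\eps\to0+}\big\|(\cP^+_\eps\cP^-_\eps)^{\lfloor y/\eps\rfloor}f-\cP_yf\big\|_\infty=0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:BCG}
Let $X$ be given by \eqref{eq:ABM}, with $v$, $\sigma$ and $1/\sigma$ Borel and locally bounded.
\begin{itemize}
\item[(i)] The space $C_c^1$ lies in $\sD(\Gamma^+)\cap\sD(\Gamma^-)$ and is a core for $\Gamma$. Hence $(q-\Gamma^+-\Gamma^-)(C_c^1)$ is dense in $C_0$ for every $q>0$.
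\item[(ii)] For all $0\le s<T$ and $r\ge0$,
\[
\lim_{\ell\to0+}\Big(\cP^+_\ell\cP^-_{2\ell}\big(\cP^+_{2\ell}\cP^-_{2\ell}\big)^{\lfloor r/(4\ell)\rfloor}\1_{[0,T]}\Big)(s)=\big(\cP_{r/2}\1_{[0,T]}\big)(s)=\bP\big(L^{s,0}_T>r\big).
\]
\end{itemize}
\end{corollary}

By \cite[Proposition 3.5]{BCG}, under \cite[Assumption 2.2]{BCG} the operator in the range condition of that paper is the restriction of $\Gamma^++\Gamma^-$ to a space containing $C^1_c$. So (i) shows that the range condition is automatic, and that the semigroup constructed there is $(\cP_y)$. Part (ii) is the conjecture of \cite[Remark 2.11]{BCG}.

We now drop Assumption \ref{ass}. The next theorem says exactly when the kernel $\cT_\ell\cP_y$ in \eqref{eq:WH} is the limit of the alternating products \eqref{eq:alt}.

\begin{theorem}\label{thm:iff}
For an arbitrary additive process $X$, the following are equivalent.
\begin{itemize}
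\item[(a)] For every $T>0$, $\ \lim_{\eps\to0+}\eps V_\eps(b;[0,T])=0$.
\item[(b)] For all $s\ge0$, $h\in C_c$ and $K>0$,
\[
\lim_{\eps\to0+}\int_{-K}^K\int_0^\infty\big|(\cP^\eps_{\ell,y}h)(s)-(\cT_\ell\cP_yh)(s)\big|\,dy\,d\ell=0.
\]
\item[(c)] For all $(s,a)\in\bR_+\times\bR$, $h\in C_c$ and $u\in C_c(\bR)$,
\begin{equation}\label{eq:WHlim}
\bE\int_s^\infty u\big(\varphi_t(s,a)\big)h(t)\,dA(t)=\lim_{\eps\to0+}2\int_\bR u(a+\ell)\int_0^\infty(\cP^\eps_{\ell,y}h)(s)\,dy\,d\ell.
\end{equation}
\end{itemize}
\end{theorem}

Condition (a) holds whenever $b$ has locally finite variation. Thus \eqref{eq:WHlim} is valid for \eqref{eq:ABM} with any $v\in L^1_{\rm loc}$ and $\sigma\in L^2_{\rm loc}$, and it remains valid when an arbitrary jump part is added. In the other direction, the theorem of \cite{BCG} cannot be extended to any continuous process that violates (a).

\begin{corollary}\label{cor:nec}
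Let $X$ be continuous. Suppose that the closure of $\Gamma^++\Gamma^-$ generates a Feller semigroup $(\cP'_y)$, and that \eqref{eq:WH} holds with $\cP'_y$ in place of $\cP_y$ for all $(s,a)$, $h\in C_c$ and $u\in C_c(\bR)$. Then condition (a) holds.
\end{corollary}

\subsection{Comments on the Main Results}

\begin{remark}[Sharpness]
For $X=W+b$, the generator form of the factorization holds for every locally $\alpha$-H\"older $b$ with $\alpha>1/2$. By Corollary \ref{cor:nec} and Section \ref{subsec:exrough}, it fails for some $1/2$-H\"older functions of arbitrarily small norm. We do not claim that Assumption \ref{ass} is necessary for the generator form. The exact criterion (a) concerns the form \eqref{eq:WHlim}.
\end{remark}

\begin{remark}[Processes without a Gaussian part]\label{rem:clock}
The identity \eqref{eq:WH} carries no information on time intervals where $A$ is constant. However, Proposition \ref{prop:LT} and Theorem \ref{thm:main}(i) remain true with $A$ replaced by any continuous nondecreasing function $\mu$ such that
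\begin{equation}\label{eq:clock}
\lim_{R\to\infty}\ \sup_{s\le T}\int_s^T\!\!\int_{|\xi|>R}\big|\bE e^{i\xi(X_t-X_s)}\big|\,d\xi\,d\mu(t)=0,\qquad T>0,
\end{equation}
and we prove them in this generality. For $\mu=A$ the double integral is at most $4/R$. One can take $\mu(t)=t$ if $|\bE e^{i\xi(X_t-X_s)}|\le e^{-c(t-s)|\xi|^\beta}$ for $|\xi|\ge1$, with $c>0$ and $\beta>1$. Some restriction is unavoidable: for the symmetric Cauchy process points are polar, so $\cT_\ell=0$ for $\ell\ne0$.
\end{remark}

\begin{remark}[The Volterra equation]
In \cite[Remark 2.13]{BCG} the kernel $\gamma$ of $\Gamma$ is shown to solve $\int_s^T\rho_{s,t}(0)\gamma(t,T)\sigma^2(t)\,dt=2$ for $s<T$, and uniqueness is left open. By Lemma \ref{lem:abel}, this equation has at most one integrable solution $\gamma(\cdot,T)$.
\end{remark}

\subsection{Connection with the Classical Factorization}

The right-hand side of \eqref{eq:WH} is a sum, while that of \eqref{eq:classical} is a product. The explicit formula \eqref{eq:jump} restores the product structure. The effect of time-inhomogeneity is that the descending semigroup is conjugated by a Volterra operator.

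\begin{corollary}\label{cor:product}
Let $X$ be continuous and satisfy Assumption \ref{ass}. Then $\cS:=I+\cK$ is invertible on each $C_T$. For all $h\in C_c$ and bounded Borel $u$,
\begin{equation}\label{eq:product}
\bE\int_s^\infty u\big(\varphi_t(s,a)\big)h(t)\,dA(t)=2\int_0^\infty\!\!\int_0^\infty u(a+x-z)\big(\cP^+_x\cS^{-1}\cP^-_z\cS h\big)(s)\,dx\,dz.
\end{equation}
\end{corollary}

If $v$ and $\sigma$ in \eqref{eq:ABM} are constant, then $\cS$ and $\cP^-_z$ are convolution operators, and $\cS$ cancels. By monotone convergence we may then take $h(t)=e^{-ct}$. For this function $\cP^\pm_\ell h=e^{-\kappa_\pm\ell}h$, where $\kappa_\pm=(\sqrt{v^2+2c\sigma^2}\mp v)/\sigma^2$. Since $\kappa_+\kappa_-=2c/\sigma^2$, formula \eqref{eq:product} becomes \eqref{eq:classical}.

\section{Auxiliaries}\label{sec:aux}

\subsection{Local Times}\label{subsec:LT}

In the next lemma $Y$ is any c\`adl\`ag process with independent increments, and jumps at fixed times are allowed. Let $\psi_{s,t}$ be the characteristic function of $Y_t-Y_s$, and let $\mu$ satisfy \eqref{eq:clock} for $Y$. Then
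\[
c_T:=\sup_{s\le T}\frac1{2\pi}\int_s^T\!\!\int_\bR|\psi_{s,t}(\xi)|\,d\xi\,d\mu(t)<\infty,
\]
and
\[
\delta_T(\theta):=\sup_{s\le T}\frac1{2\pi}\int_s^T\!\!\int_\bR\big(1-e^{-\theta\xi^2/2}\big)|\psi_{s,t}(\xi)|\,d\xi\,d\mu(t)\longrightarrow0\quad\text{as }\theta\to0+.
\]
In particular, $Y_t-Y_s$ has a continuous density $\rho_{s,t}$ for $d\mu$-a.e. $t>s$.

\begin{lemma}\label{lem:LT}
Fix $(s,\ell)$ and put $L_t(\theta):=\int_s^tp_\theta(Y_r-Y_s-\ell)\,d\mu(r)$. There is a continuous nondecreasing process $L$ with $\bE L_t=\int_s^t\rho_{s,r}(\ell)\,d\mu(r)$ and
\begin{equation}\label{eq:rate}
\Big\|\sup_{s\le t\le T}|L_t(\theta)-L_t|\Big\|_2\le4\sqrt{c_T\delta_T(\theta)}+\delta_T(\theta).
\end{equation}
If $\mu=A$ and $|\psi_{r,t}(\xi)|\le e^{-(A(t)-A(r))\xi^2/2}$ for all $r\le t$, then
\begin{equation}\label{eq:gaussrate}
\|L_t(\theta)-L_t\|_2\le4\big(\theta A(t)\big)^{1/4}+\theta^{1/2},\qquad\bE L_t^2\le2\big(A(t)-A(s)\big).
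\end{equation}
\end{lemma}

\begin{proof}
We use the natural filtration of $Y$. Let $0<\theta'<\theta$ and $\Delta:=L(\theta)-L(\theta')$. Fourier inversion and the independence of the increments give
\[
\bE L_T(\theta)\le c_T,\qquad\bE L_T(\theta')\le c_T,\qquad\big|\bE(\Delta_T-\Delta_t\,|\,\sF_t)\big|\le\delta_T(\theta).
\]
Hence $\bE\Delta_T^2=2\bE\int_s^T(\Delta_T-\Delta_t)\,d\Delta_t\le4c_T\delta_T(\theta)$. Since $|\Delta_t|\le|\bE(\Delta_T|\sF_t)|+\delta_T(\theta)$, Doob's inequality bounds $\|\sup_{t\le T}|\Delta_t|\|_2$ by the right-hand side of \eqref{eq:rate}. This yields $L$ and \eqref{eq:rate}. The formula for $\bE L_t$ follows by dominated convergence in the Fourier integral.

In the Gaussian case we use $\int_0^rp_q(0)\,dq\le\sqrt r$. It gives $c_T\le\sqrt{A(T)}$ and $\delta_T(\theta)\le\int_0^\infty(p_q(0)-p_{q+\theta}(0))\,dq\le\sqrt\theta$. It also gives $\bE(L_t(\theta)-L_r(\theta)|\sF_r)\le\sqrt{A(t)-A(s)}$ for $r\in[s,t]$. The bound on $\bE L_t^2$ then follows from the computation above, with $L(\theta)$ in place of $\Delta$.
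\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LT}]
We apply Lemma \ref{lem:LT} to $X$, with $\mu=A$ or with any $\mu$ satisfying \eqref{eq:clock}. Choose $\theta_n\downarrow0$ so that the right-hand side of \eqref{eq:rate} with $T=n$ and $\theta=\theta_n$ is at most $2^{-n}$. We use the version $L^{s,\ell}_t:=\liminf_nL_t(\theta_n)$. It is a measurable function of $(s,\ell,t)$ and of the increments of $X$ after time $s$.

Fix $(s,\ell)$. Almost surely the convergence is locally uniform in $t$, and this has two consequences. First, if neither $\varphi_t(s)$ nor $\varphi_{t-}(s)$ equals $\ell$, then $L^{s,\ell}$ is constant near $t$. As $L^{s,\ell}$ is continuous and $X$ has countably many jumps, $dL^{s,\ell}$ is carried by $\{t:\varphi_t(s)=\ell\}$. Second,
\begin{equation}\label{eq:add}
L^{s,\ell}_t=L^{s,\ell}_r+L^{r,0}_t\qquad\text{whenever }s\le r\le t\text{ and }\varphi_r(s)=\ell.
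\end{equation}
If $\eta=\eta_\ell(s)$ is finite, then $\varphi_\eta(s)=\ell$ and $L^{s,\ell}_\eta=0$, so that $\lambda^{s,\ell}_y=\lambda^{\eta,0}_y$ for $y>0$. If $\eta=\infty$, then $\lambda^{s,\ell}_y=\infty$. The strong Markov property gives \eqref{eq:TP}.

Next let $y>0$ and $\lambda=\lambda^{s,0}_y$. On $\{\lambda<\infty\}$ the zeros of $\varphi(s)$ accumulate at $\lambda$ from the left, and the stopping times $\lambda^{s,0}_{y'}$ increase strictly to $\lambda$ as $y'\uparrow y$. By quasi-left-continuity, $\varphi_\lambda(s)=\varphi_{\lambda-}(s)=0$ a.s. on this event. So \eqref{eq:add} gives $\lambda^{s,0}_{y+z}=\lambda^{\lambda,0}_z$, and $\cP_{y+z}=\cP_y\cP_z$ by the strong Markov property. Finally, $\int h\,dL^{s,\ell}=2\int_0^\infty h(\lambda^{s,\ell}_y)\,dy$. Taking expectations proves \eqref{eq:dens}.
\end{proof}

\subsection{Truncated Variation and Crossings}

Let $x$ be a c\`adl\`ag function on a compact interval. Let $D^{\eps,\ell}(x)$ be the number of its downcrossings from $[\ell+\eps,\infty)$ to $(-\infty,\ell]$, and let $\widetilde D^{\eps,\ell}(x)$ be the number of upcrossings. The two numbers differ by at most one. By the indicatrix theorem of {\L}ochowski \cite[Theorem 1]{L1},
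\begin{equation}\label{eq:indic}
V_\eps(x)=\int_\bR\big(D^{\eps,\ell}(x)+\widetilde D^{\eps,\ell}(x)\big)\,d\ell<\infty,\qquad\eps>0.
\end{equation}
In \cite{L1} crossings are defined with strict inequalities. This does not affect \eqref{eq:indic}, because our counts lie between the strict counts for $[\ell,\ell+\eps]$ and for $[\ell+\delta,\ell+\eps-\delta]$, and the convex function $\eps\mapsto V_\eps(x)$ is continuous on $(0,\infty)$.

The triangle inequality gives
\begin{equation}\label{eq:sub}
V_{\eps+\delta}(x+x')\le V_\eps(x)+V_\delta(x'),\qquad\eps,\delta\ge0.
\end{equation}
Moreover, $V_\delta(x')=0$ if the oscillation of $x'$ is at most $\delta$. Together with the continuity in $\eps$, this shows that $V_\eps$ is continuous under uniform convergence when $\eps>0$.

\begin{lemma}\label{lem:mart}
If $M$ is a square integrable c\`adl\`ag martingale, then $\eps\,\bE V_\eps(M;[s,t])\le\bE(M_t-M_s)^2$. Consequently, on each $[0,T]$, as $\eps\to0+$,
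\[
\eps\,\bE V_\eps(J')\to0\qquad\text{and}\qquad\eps V_\eps(J)\to0\ \text{ in probability}.
\]
\end{lemma}

\begin{proof}
We may assume that $M_s=0$. Doob's upcrossing inequality gives $\eps\,\bE\widetilde D^{\eps,\ell}(M)\le\bE(M_t-\ell)^+-(-\ell)^+$. The integral of the right-hand side over $\ell$ is $\frac12\bE M_t^2$. Applying this also to $-M$ and using \eqref{eq:indic} proves the first claim.

For $\kappa\in(0,1)$, the process $J'$ is the sum of a process of integrable variation and a martingale with terminal variance $\int_{|x|\le\kappa}x^2\,\nu_T(dx)$. By \eqref{eq:sub}, $\limsup_{\eps\to0+}\eps\,\bE V_\eps(J')$ is at most this variance, which tends to $0$ with $\kappa$. Finally, $V_\eps(J)\le V_\eps(J')+V_0(J'')$.
\end{proof}

\subsection{A Product Formula}

\begin{lemma}\label{lem:chernoff}
Suppose that the closure of $\Gamma^++\Gamma^-$ generates a Feller semigroup $(\cP'_y)$. Then for $f\in C_0$ and $y\ge0$, as $\eps\to0+$, we have $\cP^\pm_\eps f\to f$ and $(\cP^+_\eps\cP^-_\eps)^{\lfloor y/\eps\rfloor}f\to\cP'_yf$ uniformly.
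\end{lemma}

\begin{proof}
The first convergence holds on the dense space $\sD(\Gamma^+)\cap\sD(\Gamma^-)$, and hence on $C_0$. For $f$ in this dense space it follows that, uniformly,
\[
\frac{\cP^+_\eps\cP^-_\eps f-f}{\eps}=\cP^+_\eps\frac{\cP^-_\eps f-f}{\eps}+\frac{\cP^+_\eps f-f}{\eps}\longrightarrow\Gamma^-f+\Gamma^+f.
\]
Chernoff's theorem, in the form of \cite[Chapter 1, Theorem 6.5]{EK}, states that if $\Pi_\eps$ are contractions on $B_b$ and $\eps^{-1}(\Pi_\eps-I)$ converges to the generator on a core, then $\Pi_\eps^{\lfloor y/\eps\rfloor}$ converges to the semigroup on $C_0$. We apply it to $\Pi_\eps=\cP^+_\eps\cP^-_\eps$.
\end{proof}

\section{An Inequality for the Truncated Variation of the Drift}\label{sec:rigid}

By convexity and symmetry, adding $b$ to $N$ cannot decrease the mean truncated variation. The next result shows that the increase controls the truncated variation of $b$ itself. It is the key to the necessity of condition (a). All variations in this section are taken over $[0,T]$.

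\begin{proposition}\label{prop:rigid}
For $\eps>0$ put $\Delta_\eps:=\eps\,\bE V_\eps(N+b)-A(T)+2\eps^2$. Then $\Delta_\eps\ge0$ and
\begin{equation}\label{eq:rigid}
\eps V_\eps(b)\le3\Big(\Delta_\eps+\sqrt{A(T)\Delta_\eps}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:L2}
\|\eps V_\eps(N)\|_2\le\big(\sqrt{A(T)}+\eps\big)^2.
\end{equation}
\end{proposition}

\begin{proof}
Dividing $N$ and $b$ by $\eps$, we may assume that $\eps=1$. We may also write $N=W\circ A$ for a Brownian motion $W$. In Steps 1--3 we assume that $A(t)=t$, and that $b$ is smooth and vanishes near $0$.

\smallskip\noindent
\textbf{Step 1.} We compare $V_1(W+b)$ with the regulator of a reflected process. Let $Z_0$ be uniform on $[0,1]$ and independent of $W$. Let
\[
Z=Z_0+W+b-Y
\]
be the Skorokhod reflection in $[0,1]$. Thus $Y$ is continuous, increases only when $Z=1$, and decreases only when $Z=0$.

The visits of $Z$ to $\{0,1\}$ during $[0,T]$ form finitely many consecutive groups, which alternate between the two endpoints. Let $r_1<\dots<r_k$ be the last times of these groups, and let $r_0=0$. The process $Y$ is monotone on each $[r_{j-1},r_j]$ and constant after $r_k$. The increments of $Y$ and $Z$ over $[r_{j-1},r_j]$ do not have opposite signs, and that of $Z$ is $\pm1$ for $j\ge2$. This proves the second inequality in
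\begin{equation}\label{eq:play}
V_1(W+b)\le V_0(Y)\le V_1(W+b)+1,
\end{equation}
and the first follows from \eqref{eq:sub}. Since $2(Z-\frac12)\,dY=|dY|$, It\^o's formula gives
\begin{equation}\label{eq:ito}
V_0(Y)=T+2\int_0^T\big(Z_t-\tfrac12\big)\big(dW_t+b'(t)\,dt\big)+\big(Z_0-\tfrac12\big)^2-\big(Z_T-\tfrac12\big)^2.
\end{equation}
For $b=0$ we obtain $\|V_1(W)\|_2\le T+\sqrt T+\frac14$. This proves \eqref{eq:L2} for every $A$, because $V_1(W\circ A;[0,T])=V_1(W;[0,A(T)])$.

\smallskip\noindent
\textbf{Step 2.} We show that $\Delta_1$ controls the distance of the law of $Z_t$ from the uniform law. Let $\Phi$ solve
\[
\Phi_t=\tfrac12\Phi_{zz}-b'(t)\Phi_z,\qquad\Phi(t,0)=0,\quad\Phi(t,1)=1,\quad\Phi(0,z)=z,
\]
where subscripts denote derivatives. The compatibility conditions hold to all orders, since $b$ vanishes near $0$. So $\Phi$ is smooth on $[0,T]\times[0,1]$ (cf. \cite[Chapter IV, Section 5]{LSU}). The function $\Phi_z$ solves the forward equation of $Z$ with initial value $1$, and its flux $\frac12\Phi_{zz}-b'\Phi_z=\Phi_t$ vanishes at both endpoints. Therefore $\Phi_z(t,\cdot)$ is the density of $Z_t$, and $\Phi(t,\cdot)$ is its distribution function.

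Put
\[
f(t,z):=\Phi(t,z)-z,\qquad\chi(t):=\Big(\int_0^1(\Phi_z-1)^2\,dz\Big)^{1/2},\qquad m(t):=\bE Z_t-\tfrac12=-\int_0^1f\,dz.
\]
Then $f_t=\frac12f_{zz}-b'(1+f_z)$. As $f$ vanishes at both endpoints, $\int_0^1ff_z\,dz=0$, and
\[
\frac d{dt}\int_0^1f^2\,dz=-\chi(t)^2+2b'(t)m(t).
\]
Since $f(0,\cdot)=0$, it follows that $2\int_0^Tb'm\,dt\ge\int_0^T\chi^2\,dt$. Taking expectations in \eqref{eq:ito} and using \eqref{eq:play}, we get
\begin{equation}\label{eq:chi}
\int_0^T\chi(t)^2\,dt\le\bE V_1(W+b)-T+\tfrac54\le\Delta_1.
\end{equation}

\smallskip\noindent
\textbf{Step 3.} We construct a function of small variation close to $b$. Let $G(x):=3x^2-2x^3$ and
\[
q(t):=\int_0^1G\big(\Phi(t,z)\big)\,dz\in[0,1].
\]
We have $G(1)-G(0)=1$ and $G'(0)=G'(1)=0$. Integration by parts gives
\[
q'(t)+b'(t)=-\frac12\int_0^1G''(\Phi)\Phi_z^2\,dz=-\frac12\int_0^1G''(\Phi)\Phi_z(\Phi_z-1)\,dz,
\]
where the second equality uses $\int_0^1G''(\Phi)\Phi_z\,dz=0$. Since $|G''|\le6$ on $[0,1]$, we obtain $|q'+b'|\le3(\chi^2+\chi)$. As $V_1(q)=0$, it follows from \eqref{eq:sub} and \eqref{eq:chi} that
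\[
V_1(b)\le V_0(b+q)\le3\big(\Delta_1+\sqrt{T\Delta_1}\big).
\]

\smallskip\noindent
\textbf{Step 4.} For general $A$ and $b$, put $A_n(t):=A(t)+t/n$. Choose a smooth function $\tilde b_n$ on $[0,A_n(T)]$ that vanishes near $0$ and is uniformly within $1/n$ of $b\circ A_n^{-1}$. Let $b_n:=\tilde b_n\circ A_n$. Truncated variation is invariant under the time change $A_n$, so the proposition holds for $(A_n,b_n)$. Now $b_n\to b$ and $W\circ A_n+b_n\to N+b$ uniformly, and
\[
V_1(W\circ A_n+b_n)\le V_{1/2}\big(W;[0,A(T)+T]\big)+\sup_nV_{1/2}(b_n).
\]
The right-hand side is integrable. The continuity of $V_1$ and dominated convergence complete the proof.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For (i), let first $u,h\ge0$. The left-hand side of \eqref{eq:WH} equals $\int_\bR u(a+\ell)\int_s^\infty\rho_{s,t}(\ell)h(t)\,dA(t)\,d\ell$, so \eqref{eq:WH} follows from \eqref{eq:dens}, for every $(s,a)$. By the strong Markov property,
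\[
\bE\int_\tau^\infty u\big(\varphi_t(s,a)\big)h(t)\,dA(t)=\bE\Big(\1_{\{\tau<\infty\}}F\big(\tau,\varphi_\tau(s,a)\big)\Big).
\]
For signed $u$ and $h$, these identities for $|u|$ and $|h|$ show that the integrals defining $F$ converge absolutely at $(s,a)$, and a.s. at $(\tau,\varphi_\tau(s,a))$. Then \eqref{eq:WH} and \eqref{eq:stop} follow by linearity. The same argument applies to the functions $\mu$ of Remark \ref{rem:clock}.

We prove (ii) in three steps. In the first two we fix $T$ and work on $C_T$. This involves only the restriction of $X$ to $[0,T]$, so after a deterministic time change we may assume that $A(t)=t$ there. We will use the following fact. If an operator $B$ on $C_T$ satisfies
\begin{equation}\label{eq:volterra}
|(Bh)(s)|\le\int_0^{T-s}\kappa(r)|h(s+r)|\,dr\quad\text{for some }\kappa\in L^1(0,T),
\end{equation}
then $I+B$ is invertible. Indeed, $B$ has norm less than $1$ for the equivalent norm $\sup_se^{cs}|h(s)|$ when $c$ is large.

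\smallskip\noindent
\textbf{Step 1.} We prove \eqref{eq:jump}. Let $h\in C_T$. By \eqref{eq:dens}, $\cU h=2\int_0^\infty\cP_yh\,dy$ and
\[
g(s,\ell):=(\cT_\ell\,\cU h)(s)=\int_0^{T-s}\rho_{s,s+r}(\ell)h(s+r)\,dr,\qquad s\le T.
\]
By Fourier inversion, $\rho_{s,t}(\ell)$ is jointly continuous on $\{s<t\}$, and it is at most $p_{t-s}(0)$. So $g$ is continuous, $g(\cdot,\ell)\in C_T$, and $\cU$ is an operator on $C_T$ satisfying \eqref{eq:volterra}.

Put $k_{s,r}:=\rho'_{s,s+r}-p_r'$. By Assumption \ref{ass}, for $\ell\neq0$,
\[
\partial_\ell g(s,\ell)=\int_0^\infty p_r'(\ell)h(s+r)\,dr+\int_0^{T-s}k_{s,r}(\ell)h(s+r)\,dr.
\]
The function $r\mapsto-\operatorname{sgn}(\ell)p_r'(\ell)$ is the density of the Brownian hitting time of $\ell$. So the first integral tends to $\mp h(s)$ as $\ell\to0\pm$, uniformly in $s$. Next, $k_{s,r}(0)=\rho'_{s,s+r}(0)$ and
\[
|k_{s,r}(\ell)-k_{s,r}(0)|\le2\min\big\{\omega(r),\,|\ell|\,\|p_r''\|_\infty\big\}.
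\]
So the second integral tends to $(\cK h)(s)$, again uniformly. It follows that $\ell^{-1}(g(\cdot,\pm\ell)-g(\cdot,0))\to-h\pm\cK h$ uniformly as $\ell\to0+$. This proves that $\cK h\in C_T$, that $\cU h\in\sD(\Gamma^\pm)$, and that \eqref{eq:jump} holds.

\smallskip\noindent
\textbf{Step 2.} We show that $(\cP_y)$ is a strongly continuous semigroup on $C_T$. Fix $s<T$. The elementary inequality $\|f\|_\infty^2\le\|f\|_1\|f'\|_\infty$ gives $\|\rho_{s,s+r}-p_r\|_\infty\le\sqrt{2\omega(r)}$. By the Cauchy-Schwarz inequality,
\[
\bE L^{s,0}_{s+r}\ge\sqrt{2r/\pi}-\Big(2r\int_0^r\omega\Big)^{1/2}=\big(1-o(1)\big)\sqrt{2r/\pi},\qquad r\to0+.
\]
By \eqref{eq:gaussrate}, the second moment of $L^{s,0}_{s+r}$ is at most $2r$. Hence $\liminf_{r\to0+}\bP(L^{s,0}_{s+r}>0)\ge1/\pi$. By Blumenthal's zero-one law, a.s. $L^{s,0}_t>0$ for all $t>s$. Thus $\lambda^{s,0}_y\downarrow s$ as $y\downarrow0$, and $\cP_yh\to h$ pointwise for $h\in C_T$.

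For $q>0$ let $R_q:=\int_0^\infty e^{-qy}\cP_y\,dy$. The resolvent equation gives
\begin{equation}\label{eq:res}
R_q(2h+q\,\cU h)=\cU h,\qquad h\in C_T.
\end{equation}
Since $2I+q\,\cU$ is invertible on $C_T$, the operator $R_q$ maps $C_T$ onto $\cU(C_T)\subset C_T$. As $q\to\infty$, $qR_qh\to h$ boundedly and pointwise, hence weakly. So the subspace $\cU(C_T)$ is dense in $C_T$. By the Hille-Yosida theorem, $(R_q)$ is the resolvent of a strongly continuous contraction semigroup on $C_T$. This semigroup is $(\cP_y)$, by the uniqueness of Laplace transforms and the left-continuity of $y\mapsto(\cP_yh)(s)$. By \eqref{eq:res}, its generator has domain $\cU(C_T)$ and maps $\cU h$ to $-2h$.

\smallskip\noindent
\textbf{Step 3.} Since $\bigcup_TC_T=C_c$ is dense in $C_0$, the semigroup $(\cP_y)$ is Feller. The space $\cU(C_c)$ is dense and invariant, so it is a core for the generator $\Gamma$ (cf. \cite[Chapter 1, Proposition 3.3]{EK}). By Steps 1 and 2, $\Gamma^++\Gamma^-=\Gamma$ on this core. Moreover, $\Gamma^++\Gamma^-$ satisfies the positive maximum principle, because the $\cP^\pm_\ell$ are sub-Markov operators. So its closure is a dissipative extension of $\Gamma$, and therefore equals $\Gamma$. Lemma \ref{lem:chernoff} now gives \eqref{eq:trotter}.\qed

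\subsection{Proof of Theorem \ref{thm:iff}}

Fix $s\ge0$, and let $D^{\eps,\ell}_t$ be the number of downcrossings by $\varphi(s)$ during $[s,t]$. By the strong Markov property, $(\cP^\eps_{\ell,y}h)(s)$ is the mean of $h$ at the time when the $\lceil y/\eps\rceil$-th downcrossing is completed. Together with \eqref{eq:TP}, this gives
\begin{equation}\label{eq:cdf}
\big(\cP^\eps_{\ell,y}\1_{[0,t]}\big)(s)=\bP\big(\eps D^{\eps,\ell}_t\ge y\big),\qquad\big(\cT_\ell\cP_y\1_{[0,t]}\big)(s)=\bP\big(\tfrac12L^{s,\ell}_t\ge y\big).
\end{equation}
Theorem \ref{thm:main}(i) shows that (b) implies (c). In Steps 1--3 we assume (a) and prove (b); there $t>s$ and $K>0$ are fixed. Step 4 shows that (c) implies (a).

\smallskip\noindent
\textbf{Step 1.} We prove the lower bound
\begin{equation}\label{eq:lower}
\lim_{\eps\to0+}\bE\int_{-K}^K\big(L^{s,\ell}_t-2\eps D^{\eps,\ell}_t\big)^+\,d\ell=0.
\end{equation}
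Write $\varphi_r(s)=N_r-N_s+w_r$, where $w_r:=b(r)-b(s)+J_r-J_s$. Fix $\delta\in(0,1)$, and define
\[
t_0:=s,\qquad t_{i+1}:=t\wedge\inf\{r>t_i:|w_r-w_{t_i}|\ge\delta\eps\}.
\]
Let $k$ be the first index with $t_k=t$. Then $(k-1)\delta\eps/2\le V_{\delta\eps/2}(w)$. By (a), \eqref{eq:sub} and Lemma \ref{lem:mart},
\begin{equation}\label{eq:k}
\eps^2k\to0\quad\text{in probability.}
\end{equation}
On $I_i:=[t_i,t_{i+1})$ put $\bar\varphi_r:=N_r-N_s+w_{t_i}$, so that $|\bar\varphi_r-\varphi_r(s)|\le\delta\eps$. Conditionally on $J$, the intervals $I_i$ are deterministic, $\bar\varphi$ has independent Gaussian increments, and it is a continuous martingale on each $I_i$. Let $\bar L^m$ be its local time at level $m$ up to time $t$, given by Lemma \ref{lem:LT}. It is the sum of the usual martingale local times over the intervals $I_i$.

Put $m:=\ell-\delta\eps$ and $\eps':=(1+2\delta)\eps$. We apply \eqref{eq:gaussrate} to $X$ and, conditionally, to $\bar\varphi$. For every $\theta>0$ this gives
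\[
\|L^{s,\ell}_t-\bar L^m\|_2\le8\big(\theta A(t)\big)^{1/4}+2\theta^{1/2}+2\delta\eps A(t)\|p_\theta'\|_\infty.
\]
Hence $\|L^{s,\ell}_t-\bar L^m\|_2\to0$ as $\eps\to0+$, uniformly in $\ell$.

Within each $I_i$, consider the successive periods that begin when $\bar\varphi$ hits $m$ and end when it next hits $m+\eps'$, or when $I_i$ ends. The local time at $m$ grows only during these periods. Between two consecutive periods in the same $I_i$, the process $\varphi(s)$ makes a downcrossing of $[\ell,\ell+\eps]$. So the total number of periods is at most $D^{\eps,\ell}_t+n(m)$, where $n(m):=\sum_{i<k}\1_{\{m\in\bar\varphi(I_i)\}}$. Over each period, $(\bar\varphi-m)^+$ increases by at most $\eps'$. Tanaka's formula (cf. \cite[Chapter VI, Theorem 1.2]{RY}), summed over the periods, yields
\[
\bar L^m\le2\eps'\big(D^{\eps,\ell}_t+n(m)\big)-2\int_s^tH^m_r\,dN_r,\qquad0\le H^m_r\le\1_{\{m<\bar\varphi_r\le m+\eps'\}},
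\]
with $H^m$ predictable given $J$. Therefore
\begin{equation}\label{eq:four}
\big(L^{s,\ell}_t-2\eps D^{\eps,\ell}_t\big)^+\le2\delta L^{s,\ell}_t+|L^{s,\ell}_t-\bar L^m|+2\Big|\int_s^tH^m\,dN\Big|+2\eps'n(m).
\end{equation}

We integrate \eqref{eq:four} over $\ell\in[-K,K]$. By Fatou's lemma, $\int_\bR L^{s,\ell}_t\,d\ell\le A(t)$. The second term tends to $0$ in mean, as shown above. So does the third, because
\[
\bE\int_s^t(H^m_r)^2\,dA(r)\le\eps'\int_0^{A(t)}p_q(0)\,dq\le\eps'\sqrt{A(t)}.
\]
For the last term, $\int_\bR n(m)\,dm$ is the sum of the oscillations of $N$ over the $I_i$. Its conditional mean given $J$ is at most
\[
2\sum_{i<k}\big(A(t_{i+1})-A(t_i)\big)^{1/2}\le2\sqrt{kA(t)}.
\]
So by \eqref{eq:k} the integral of the last term tends to $0$ in probability. We conclude that the integral in \eqref{eq:lower} is at most $2\delta A(t)$ plus a term tending to $0$ in probability. It is also bounded by $A(t)$. Since $\delta$ is arbitrary, \eqref{eq:lower} follows.

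\smallskip\noindent
\textbf{Step 2.} We prove the upper bound
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0+}\ 2\eps\,\bE\int_{-K}^KD^{\eps,\ell}_t\,d\ell\le A(t)-A(s).
\end{equation}
For $\eps\le1$ and $|\ell|\le K$, the crossing numbers do not change if $\varphi(s)$ is truncated at $\pm(K+2)$. Let $j$ be the number of jumps of $J''$ in $[s,t]$; it has finite mean. In any partition, at most $j$ increments contain such a jump. Applying \eqref{eq:indic} to the truncated path, we get
\[
2\int_{-K}^KD^{\eps,\ell}_t\,d\ell\le V_\eps(N+J'+b;[s,t])+(2K+4)j+2K.
\]
For $\delta\in(0,\frac12)$, the first term on the right is at most $V_{(1-2\delta)\eps}(N)+V_{\delta\eps}(J')+V_{\delta\eps}(b)$. By Lemma \ref{lem:mart} and (a), the left-hand side of \eqref{eq:upper} is at most $(A(t)-A(s))/(1-2\delta)$. Now let $\delta\to0$.

\smallskip\noindent
\textbf{Step 3.} Using $|x|=x+2(-x)^+$, we deduce from \eqref{eq:lower} and \eqref{eq:upper} that
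\[
\limsup_{\eps\to0+}\int_{-K}^K\bE\big|2\eps D^{\eps,\ell}_t-L^{s,\ell}_t\big|\,d\ell\le A(t)-A(s)-\int_{-K}^K\bE L^{s,\ell}_t\,d\ell.
\]
By Lemma \ref{lem:LT}, the right-hand side tends to $0$ as $K\to\infty$. The left-hand side is nondecreasing in $K$, so it vanishes for every $K$. In view of \eqref{eq:cdf}, this proves the convergence in (b) for $h=\1_{[0,t]}$; for $t\le s$ both terms in (b) are zero. If $h\in C_T$ and $\delta>0$, there is a linear combination $h_\delta$ of such indicators with $|h-h_\delta|\le\delta\1_{[0,T]}$. The operators are positive, so (b) follows.

\smallskip\noindent
\textbf{Step 4.} Now assume (c). Take $s=a=0$, fix $T$, and take all variations over $[0,T]$. Apply \eqref{eq:WHlim} with $\1_{[-K,K]}\le u\le1$ and $\1_{[0,T]}\le h\le\1_{[0,T']}$, and let $T'\downarrow T$. By \eqref{eq:cdf},
\[
\limsup_{\eps\to0+}\ 2\eps\,\bE\int_{-K}^KD^{\eps,\ell}_T\,d\ell\le A(T).
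\]
Let $E_K:=\{\sup_{[0,T]}|X|\le K,\ V_0(J'')\le K\}$, so that $\bP(E_K)\to1$ as $K\to\infty$. On $E_K$, by \eqref{eq:sub} and \eqref{eq:indic}, for every $\delta>0$,
\[
V_{(1+\delta)\eps}(N+b)\le V_\eps(X)+V_{\delta\eps}(J)\le2\int_{-K}^KD^{\eps,\ell}_T\,d\ell+V_{\delta\eps}(J')+3K.
\]
Using Lemma \ref{lem:mart} and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:local}
\limsup_{\eps\to0+}\ \eps\,\bE\big(\1_{E_K}V_\eps(N+b)\big)\le A(T)\quad\text{for every }K.
\end{equation}

It remains to remove the indicator. We have $V_{2\eps}(b)\le V_\eps(N+b)+V_\eps(N)$. So \eqref{eq:local}, for one $K$ with $\bP(E_K)>0$, shows that $\eps V_\eps(b)$ stays bounded as $\eps\to0+$. Since $V_\eps(N+b)\le V_{\eps/2}(N)+V_{\eps/2}(b)$, it follows from \eqref{eq:L2} that $\eps V_\eps(N+b)$ stays bounded in $L^2$. We may therefore let $K\to\infty$ in \eqref{eq:local}, and we find that $\limsup_{\eps\to0+}\eps\,\bE V_\eps(N+b)\le A(T)$. Thus $\Delta_\eps\to0$ in Proposition \ref{prop:rigid}, and \eqref{eq:rigid} gives (a).\qed

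\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:BCG}]
Condition \eqref{eq:suff} holds with $\alpha=1$, so Theorem \ref{thm:main}(ii) applies.

(i) By Lemma \ref{lem:abel}, every Lipschitz function $f\in C_T$ belongs to $\cU(C_T)$ and satisfies $\|\Gamma f\|_\infty\le C\|f'\|_{L^3}$. In particular, $C^1_c\subset\sD(\Gamma^+)\cap\sD(\Gamma^-)$. Approximating $f'$ in $L^3$ by continuous functions supported in $(0,T)$, we see that $f$ lies in the closure of $C_c^1$ for the graph norm of $\Gamma$. By the same lemma, this applies to $f=\cU h$ for Lipschitz $h\in C_T$. Such $h$ are dense in $C_T$, and $\Gamma\cU h=-2h$. So the closure of $C^1_c$ contains the core $\cU(C_c)$.

(ii) By \eqref{eq:trotter} with $\eps=2\ell$ and $y=r/2$, and by the first claim of Lemma \ref{lem:chernoff}, the limit in (ii) holds with any $f\in C_0$ in place of $\1_{[0,T]}$. The law of $\lambda^{s,0}_y$ has no atom at $T$, because $\bP(\varphi_T(s)=0)=0$. So the limit also holds for $\1_{[0,T]}$. For the same reason, the strong continuity of $(\cP_y)$ implies that $(\cP_y\1_{[0,T]})(s)=\bP(L^{s,0}_T\ge2y)$ is continuous in $y\ge0$. This gives the second equality.
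\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nec}]
Put $\Pi_\eps:=\cP^+_\eps\cP^-_\eps$. Fix $T$ and a nonincreasing $f\in C_c$ with $f\ge\1_{[0,T]}$. The assumed identity shows that for every $s$, for a.e. $\ell>0$ and for every $y_0>0$,
\[
2\Big(\cP^+_\ell\int_0^{y_0}\cP'_yf\,dy\Big)(s)\le\int_s^\infty\rho_{s,t}(\ell)f(t)\,dA(t)\le C,
\]
where $C$ depends only on $f$ and $A$. Letting $\ell\to0+$ and using Lemma \ref{lem:chernoff}, we get $2\int_0^{y_0}\cP'_yf\,dy\le C$. Since $\Pi_\eps f\le f$, the same lemma shows that $\cP'_yf$ is nonincreasing in $y$. Hence $\|\cP'_{y_0}f\|_\infty<\frac12$ for some $y_0$. For all small $\eps$ it follows that
\[
\Pi_\eps^{\lfloor y_0/\eps\rfloor}\1_{[0,T]}\le\tfrac12\1_{[0,T]}.
\]
So, for $h\in C_T$, the norms $\|\cP^\eps_{\ell,y}h\|_\infty\le\|\Pi_\eps^{\lceil y/\eps\rceil-1}h\|_\infty$ decay exponentially in $y$, uniformly in $\ell$ and in small $\eps$. By \eqref{eq:altcont} and Lemma \ref{lem:chernoff}, $\cP^\eps_{\ell,y}h\to\cT_\ell\cP'_yh$ for $\ell\ne0$. Dominated convergence turns the assumed identity into \eqref{eq:WHlim}, and Theorem \ref{thm:iff} gives (a).
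\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
We work on $C_T$, with $A(t)=t$. The operator $\cK$ satisfies \eqref{eq:volterra} with $\kappa=\omega$, so $\cS$ is invertible. By Step 1 of the proof of Theorem \ref{thm:main} and the density of $\cU(C_T)$, the semigroups $(\cP^\pm_\ell)$ preserve $C_T$ and are strongly continuous on it. Their norms on $C_T$ are at most $\bP(2\sup_{[0,T]}|X|\ge\ell)$, which is integrable in $\ell$.

By \eqref{eq:jump}, $\frac d{d\ell}\cP^-_\ell\cU h=-\cP^-_\ell\cS h$, and so $\cU=\int_0^\infty\cP^-_\ell\cS\,d\ell$. With $\widetilde\cP_z:=\cS^{-1}\cP^-_z\cS$, this gives
\[
\cP^-_z\cU=\cU\widetilde\cP_z.
\]
In particular, $\cP^-_z\cU h\in\sD(\Gamma^+)$. So the product rule applies, and
\[
\frac d{dz}\cP^+_z\cP^-_z\cU h=\cP^+_z(\Gamma^++\Gamma^-)\,\cU\widetilde\cP_zh=-2\cP^+_z\widetilde\cP_zh.
\]
Integrating, we obtain $\cU=2\int_0^\infty\cP^+_z\widetilde\cP_z\,dz$. Hence, for $\ell\ge0$,
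\[
\cP^+_\ell\cU=2\int_0^\infty\cP^+_{z+\ell}\widetilde\cP_z\,dz,\qquad
\cP^-_\ell\cU=\cU\widetilde\cP_\ell=2\int_0^\infty\cP^+_x\widetilde\cP_{x+\ell}\,dx.
\]
Substituted into \eqref{eq:WH}, these give the parts $\{x>z\}$ and $\{x<z\}$ of the integral in \eqref{eq:product}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Processes with Jumps}\label{subsec:exjump}

We check that \eqref{eq:suff} implies Assumption \ref{ass}. We use $|e^{iz}-1-iz|\le2|z|^\beta$ for real $z$, and $|e^\zeta-1|\le|\zeta|$ for $\operatorname{Re}\zeta\le0$. The L\'evy-Khintchine formula then gives
\[
\big|\bE e^{i\xi(X_t-X_s)}-e^{-r\xi^2/2}\big|\le C'e^{-r\xi^2/2}\big(r^\alpha|\xi|+r+r|\xi|^\beta\big).
\]
Multiplying by $|\xi|$ and integrating, we find that
\[
\|\rho'_{s,t}-p'_r\|_\infty\le C''\big(r^{\alpha-3/2}+1+r^{-\beta/2}\big),
\]
which is integrable at $r=0$. For instance, Theorem \ref{thm:main}(ii) applies to the process of Corollary \ref{cor:BCG} plus independent stable jumps of any index below $2$, with bounded measurable time-dependent intensities of upward and downward jumps.

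\subsection{Rough Drifts}\label{subsec:exrough}

For $1\le p\le2$ we have $\eps(|x|-\eps)^+\le\eps^{2-p}|x|^p$. So condition (a) holds if $b$ has locally finite $p$-variation for some $p<2$. It also holds if $|b(t)-b(s)|=o(|t-s|^{1/2})$ locally uniformly. To see this, use $p=2$ for the short intervals of a partition, and note that the number of long intervals is bounded.

Now let
\[
b(t):=\sum_{k=0}^\infty4^{-k}\operatorname{dist}(16^kt,\mathbb Z).
\]
This function is $1/2$-H\"older, because $|b(t)-b(s)|\le\sum_k\min\{4^k|t-s|,4^{-k}\}$. Consider the grid of mesh $16^{-n}/2$ in $[0,1]$. The terms with $k>n$ vanish on it. Over each cell, the term $k=n$ changes by $\pm4^{-n}/2$, and the terms with $k<n$ together change by at most $4^{-n}/6$. With $\eps_n:=4^{-n}/6$, each of the $2\cdot16^n$ increments of $b$ is therefore at least $2\eps_n$ in absolute value. Hence
\[
\eps_nV_{\eps_n}(b;[0,1])\ge2\cdot16^n\eps_n^2=\frac1{18}.
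\]
By scaling, (a) fails for $\kappa b$ for every $\kappa\ne0$. So for $X=W+\kappa b$ the factorization fails in the form \eqref{eq:WHlim}. By Corollary \ref{cor:nec}, it also fails in the generator form.

\appendix

\section{An Abel Equation}

The following lemma was used in the proof of Corollary \ref{cor:BCG}. Its proof is the classical reduction of a generalized Abel equation to a Volterra equation of the second kind.

\begin{lemma}\label{lem:abel}
In the setting of Corollary \ref{cor:BCG}, fix $T>0$. If $h\in C_T$ is Lipschitz, then so is $\cU h$. Every Lipschitz $f\in C_T$ equals $\cU h$ for some $h\in C_T$ with $\|h\|_\infty\le C\|f'\|_{L^3}$, where $C$ does not depend on $f$. Moreover, $\cU$ is injective on $L^1(0,T)$.
\end{lemma}

\begin{proof}
The time change $A$ is bi-Lipschitz on $[0,T]$. So we may assume that $A(t)=t$ and that $b$ is Lipschitz. Put $(\cU_0h)(s):=\int_s^Tp_{t-s}(0)h(t)\,dt$. By H\"older's inequality, $\cU_0$ maps $L^3(0,T)$ boundedly into $C_T$. Also $(\cU_0^2h)(s)=\frac12\int_s^Th(t)\,dt$. Hence
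\begin{equation}\label{eq:abel}
f=\cU_0(-2\,\cU_0f')\quad\text{for every Lipschitz }f\in C_T.
\end{equation}
The operator $\cU_1:=\cU-\cU_0$ has the kernel
\[
k(s,t)=\frac1{\sqrt{2\pi(t-s)}}\bigg(\exp\Big(-\frac{(b(t)-b(s))^2}{2(t-s)}\Big)-1\bigg),\qquad s<t.
\]
This kernel is locally Lipschitz in $s$, with $|k(s,t)|\le C(t-s)^{1/2}$ and $|\partial_sk(s,t)|\le C(t-s)^{-1/2}$ a.e. So $k(s,t)=-\int_s^t\partial_rk(r,t)\,dr$. By Fubini's theorem, for $h\in C_T$ the function $\cU_1h$ is Lipschitz, with $|(\cU_1h)'|\le C\,\cU_0|h|$ a.e. The convolution operator $\cU_0$ preserves the Lipschitz functions in $C_T$, so the first claim follows.

Put $\cE h:=-2\,\cU_0(\cU_1h)'$. By \eqref{eq:abel},
\[
\cU=\cU_0(I+\cE),\qquad|(\cE h)(s)|\le C\int_s^T|h(t)|\,dt.
\]
By \eqref{eq:volterra}, $I+\cE$ is invertible on $C_T$. So for Lipschitz $f\in C_T$, the function $h:=(I+\cE)^{-1}(-2\,\cU_0f')$ solves $\cU h=f$ and satisfies the stated bound.

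Finally, $\cU$, $\cU_0$ and $\cE$ extend boundedly to $L^1(0,T)$, and the last display remains valid there. On $L^1(0,T)$, the operator $\cU_0$ is injective because its square is, and $I+\cE$ is injective by Gr\"onwall's inequality. Hence $\cU$ is injective.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB} R.~F. Bass and K.~Burdzy. The supremum of Brownian local times on H\"older curves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 627--642.

\bibitem{Berman} S.~M. Berman. Local times and sample function properties of stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 137 (1969), 277--299.

\bibitem{BCCG} T.~R. Bielecki, Z.~Cheng, I.~Cialenco and R.~Gong. Wiener-Hopf factorization for time-inhomogeneous Markov chains. arXiv:1902.10850.

\bibitem{BCG} T.~R. Bielecki, Z.~Cheng and R.~Gong. Wiener-Hopf factorization for arithmetic Brownian motion with time-dependent drift and volatility. arXiv:2006.01887. Numbering follows the version of August 2022.

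\bibitem{BCGH} T.~R. Bielecki, I.~Cialenco, R.~Gong and Y.~Huang. Wiener-Hopf factorization for time-inhomogeneous Markov chains and its application. arXiv:1801.05553.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Fortet} R.~Fortet. Les fonctions al\'eatoires du type de Markoff associ\'ees \`a certaines \'equations lin\'eaires aux d\'eriv\'ees partielles du type parabolique. \emph{J. Math. Pures Appl.} 22 (1943), 177--243.

\bibitem{Friedman} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{KRSY} A.~E. Kyprianou, V.~Rivero, B.~\c{S}eng\"ul and T.~Yang. Entrance laws at the origin of self-similar Markov processes in high dimensions. arXiv:1812.01926.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

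\bibitem{Lee} J.~Lee. First passage time densities through H\"older curves. arXiv:1607.04859.

\bibitem{L1} R.~M. {\L}ochowski. On a generalisation of the Banach indicatrix theorem. \emph{Colloq. Math.} 148 (2017). arXiv:1503.01746.

\bibitem{L2} R.~M. {\L}ochowski. Quadratic variation of c\`adl\`ag semimartingales as a.s. limit of the normalized truncated variations. arXiv:1708.00732.

\bibitem{LG} R.~M. {\L}ochowski and R.~Ghomrasni. Integral and local limit theorems for level crossings of diffusions and the Skorohod problem. \emph{Electron. J. Probab.} 19 (2014).

\bibitem{LM} R.~M. {\L}ochowski and P.~Mi{\l}o\'s. On truncated variation, upward truncated variation and downward truncated variation for diffusions. \emph{Stochastic Process. Appl.} 123 (2013), 446--474.

\bibitem{LOPS} R.~M. {\L}ochowski, J.~Ob{\l}\'oj, D.~J. Pr\"omel and P.~Siorpaes. Local times and Tanaka-Meyer formulae for c\`adl\`ag paths. \emph{Electron. J. Probab.} 26 (2021).

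\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
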